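\documentclass[aps,pra,onecolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Filling a window of edge states of a Chern insulator in nearly optimal time\\ with the cold-atom elevator and measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral edge states of an empty Chern insulator can be loaded with fermions from a reservoir. Recent work showed that measuring the reservoir leaves the system in a pure state and that postselection improves the loading, but the target states remained partly empty and other states were also occupied. Here, we prove that both errors can be made arbitrarily small without postselection. A filled, narrow-band reservoir is coupled smoothly to the boundary and then measured. This fills all edge states in a chosen energy window and leaves all states more than $\eta$ outside it empty. The total error is at most $\delta$ after a time $O(\eta^{-1}\ell\ln\ell)$, where $\ell$ is essentially $\ln(L/\delta)$ and $L$ is the linear size of the system. The result holds for every shape of the system and every disorder potential that leaves the bulk gap open. We also prove two lower bounds on the time. They match up to the doubly logarithmic factor $\ln\ell$, for arbitrary boundary protocols on a square at fixed $\eta$ and for local, noninteracting protocols on a cylinder at small $\eta$. In particular, for a fixed coupling time, any measurement or feedback on any reservoir fills the window only with a probability that is exponentially small in $L$.
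\end{abstract}

\maketitle

\section{Introduction}

A nonzero Chern number forces a two-dimensional insulator to have states that cross the bulk gap and travel in one direction along the boundary \cite{TKNN,Haldane,Hatsugai}. Their existence does not depend on the shape of the boundary or on weak disorder. It is natural to ask for a way to populate them that is equally insensitive to such details.

Cold atoms are well suited to this question. The Harper-Hofstadter model \cite{Hofstadter} has been realized in optical lattices \cite{Aidelsburger,Miyake}, and chiral motion has been imaged along sharp walls \cite{Braun,Yao}. Wang \emph{et al.}\ proposed the cold-atom elevator, in which a reservoir is lifted into resonance with the edge states of an empty system \cite{Wang}. Lindhard and Nielsen added a site-resolved measurement of the reservoir, which makes the final state pure, and found numerically that postselection raises either the number or the fraction of particles in the target states \cite{LN}. In their example, a favorable outcome raises the population of 12 target states from 5.74 to 6.47, with nine particles in the system. This leaves open whether the filling can be made complete, whether the remaining states can be kept empty at the same time, and what postselection achieves in a large system.

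Related tools have been developed for other purposes. Narrow-band leads serve as energy filters in rate-equation studies of driven topological insulators \cite{Seetharam,Esin}, and we borrow this idea. There are also recent bounds on the time needed to prepare low-energy, thermal, and ground states of free fermions with engineered baths \cite{Li,Ding,Reset}. The closest of these to our work is Ref.~\cite{Reset}, which uses smooth sweeps of pairs of system and bath orbitals. Our target is a highly excited state, and the reservoir touches only the boundary. For a boundary with corners or disorder, the dynamics does not separate into pairs of orbitals.

Here, we construct an elevator scheme that fills the target states and no others, with an error that decreases almost exponentially with time. All measurement outcomes are kept. We then show that the scheme is nearly as fast as possible, and that postselection cannot compensate for a shorter time in a large system. All results are analytical.

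Section~\ref{sec:scheme} introduces the model and the scheme. We bound the errors of the scheme in Sec.~\ref{sec:upper} and derive the lower bounds in Sec.~\ref{sec:lower}. The results are collected and compared in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusion} contains the conclusion.

\section{Scheme for complete edge-state filling}\label{sec:scheme}

\subsection{Model}

We study noninteracting, spinless fermions and put $\hbar=1$. Let $h_\infty$ be the single-particle Hamiltonian of an infinite square lattice, or of an infinitely long cylinder, with nearest-neighbor hopping $-Je^{i\phi_{ij}}$ and a bounded potential $V_i$. The system is any finite set $S$ of sites. Its Hamiltonian is $h_S=P_Sh_\infty P_S$, where $P_X$ projects onto a set $X$ of sites. The boundary $\partial$ consists of the sites of $S$ that have a neighbor outside $S$. For an interval $K=[E_1,E_2]$ and real $a$, we write $K^a=[E_1-a,E_2+a]$, and $\chi_K(h)$ is the spectral projector of $h$ for $K$.

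We choose an energy window $I=[E_-,E_+]$ of width $W$ at a distance of at least $\Delta>0$ from the bulk spectrum $\sigma(h_\infty)$, and a resolution $0<\eta<W/2$. The eigenstates of $h_S$ in $I^{-\eta}$ should be filled, and those outside $I$ should be empty. The corresponding projectors are $P_{\rm in}=\chi_{I^{-\eta}}(h_S)$ and $P_{\rm out}=1-\chi_I(h_S)$. We measure the error by the total number of defects,
\begin{equation}
\hat D=\sum_{E_j\in I^{-\eta}}(1-\hat n_j)+\sum_{E_j\notin I}\hat n_j ,
\end{equation}
where $\hat n_j$ is the occupation of the eigenstate with energy $E_j$. Every particle in a bulk state, or in an edge state of another gap, counts as a defect.

Put $b=\|(1-P_S)h_\infty P_S\|$, which is at most $4J$ and equals $\sqrt2J$ for a rectangle. By decreasing $\Delta$ if necessary, we assume $\Delta\le b$. For $u$ supported in $S$ and real $E$,
\begin{equation}\label{hautus}
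\dist\bigl(E,\sigma(h_\infty)\bigr)\|u\|\le\|(h_\infty-E)u\|\le\|(h_S-E)u\|+b\|P_\partial u\|.
\end{equation}
Hence every approximate eigenstate in the gap has a finite weight on the boundary, however many edge states it superposes. In control theory, an inequality of this form is called a Hautus condition \cite{Hautus}. It is the only property of the system used in Sec.~\ref{sec:upper}.

The reservoir $R$ consists of one chain of $M$ sites for each site in $\partial$. The chains have on-site energy $\varepsilon_R$, set by the elevator, and hopping $w/2$. Their spectrum thus lies in the band
\begin{equation}
K=[\varepsilon_R-w,\varepsilon_R+w].
\end{equation}
The first site of each chain is connected to its boundary site by a hopping $J_B(t)$. For a rectangle, the chains point outward from the four sides. They form no loops, so their hopping amplitudes can be taken positive.

\subsection{Scheme}

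The scheme consists of one or more rounds. A round is specified by the band $K$, a peak coupling $g$, and an accuracy parameter $\ell\ge3$, subject to
\begin{equation}\label{cond}
w\ge6g,\qquad K^{6g}\subset I .
\end{equation}
Define
\begin{gather}
s(x)=\frac{1+\erf(\sinh x)}{2},\qquad \tau=\frac{2\ell}{g},\qquad t_r=\tau\arsinh\sqrt{2\ell},\label{ramp}\\
\gamma=\frac{\Delta^2}{2b^2}\,g\Bigl(\frac gw\Bigr)^{3/2},\qquad t_h=\frac{4\ell+\ln(2w/\gamma)}{\gamma}.\label{hold}
\end{gather}
Note that $\gamma\le g/29$. The system is empty before the first round, and each round has four steps.
\begin{enumerate}
\item[(a)] With $J_B=0$, every reservoir site is filled with one particle.
\item[(b)] The coupling is raised as $J_B=g\,s(t/\tau)$, with $t$ running from $-t_r$ to $t_r$.
\item[(c)] The coupling is held at $g$ for the time $t_h$ and then lowered by the reversed ramp.
\item[(d)] With $J_B=0$, the occupation of every reservoir site is measured.
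\end{enumerate}
As in Ref.~\cite{LN}, we treat the measurement as instantaneous, and we do the same for the refilling. A round then lasts $T_1=4t_r+t_h$. We take $M\ge2wT_1$. Step (d) leaves the system in a pure state with a known number of particles \cite{LN}.

\subsection{Time evolution of the state}

Let $h_0$ and $h_1$ be the single-particle Hamiltonians of $S\cup R$ for $J_B=0$ and $J_B=g$, so that $\|h_1-h_0\|=g$. The propagator of a round is $U=U_\downarrow e^{-ih_1t_h}U_\uparrow$, where $U_\uparrow$ and $U_\downarrow$ describe the ramps. Put
\begin{equation}
A=P_SUP_S,\qquad X=P_SUP_R,\qquad AA^\dag+XX^\dag=1 .
\end{equation}
Let $C_{ij}=\langle\hat a_j^\dag\hat a_i\rangle$ be the correlation matrix of the system, averaged over the measurement outcomes. The measurement does not change this average. Since the reservoir starts full, a round acts as
\begin{equation}\label{update}
C\mapsto ACA^\dag+XX^\dag,\qquad 1-C\mapsto A(1-C)A^\dag .
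\end{equation}
The average number of defects is
\begin{equation}
\overline D=\Tr[P_{\rm in}(1-C)]+\Tr[P_{\rm out}C].
\end{equation}

\section{Bounds on the number of defects}\label{sec:upper}

We now show that $\overline D$ is exponentially small in $\ell$. There are two reasons. The ramps hardly change the energy of a particle, and holes with energies inside $K$ escape into the chains while the coupling is held. We take the chains to be infinite until Sec.~\ref{sec:round}.

\subsection{Energy transfer during a ramp}

Let $h_a$ and $h_b$ be any bounded self-adjoint operators with $\|h_b-h_a\|\le g$. Let $U(t,t')$ be the propagator of $h(t)=h_a+s(t/\tau)(h_b-h_a)$, and put $U_r=U(t_r,-t_r)$. We show that, for every closed interval $K'$,
\begin{equation}\label{ramplemma}
\bigl\|[1-\chi_{K'^{3g}}(h_b)]\,U_r\,\chi_{K'}(h_a)\bigr\|\le3e^{-\ell},
\end{equation}
and that the same holds for $U_r^\dag$ with $a$ and $b$ exchanged. No spectral gap is assumed.

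The proof shifts time into the complex plane, which is an established method in adiabatic theory \cite{JP,MN}. The doubly exponential tails of $s$ are modeled on those used in numerical quadrature \cite{TM}. Other ramps of finite duration with stretched-exponential or nearly exponential errors are treated in Refs.~\cite{Nenciu,SL}.

Put $\Omega(t)=e^{ih_bt}U(t,-t)e^{ih_at}$. Since $s(-x)=1-s(x)\le\frac12e^{-\sinh^2x}$ for $x\ge0$, we have $\|\dot\Omega(t)\|\le ge^{-\sinh^2(t/\tau)}$. The limit $\Omega=\Omega(\infty)$ therefore exists, and
\begin{equation}\label{trunc}
\|\Omega-\Omega(t_r)\|\le g\tau\int_{\sqrt{2\ell}}^\infty e^{-u^2}du\le\sqrt{\ell/2}\,e^{-2\ell}\le e^{-\ell}.
\end{equation}

The function $s$ is entire. From $\re\sinh^2(x+iy)=\cos(2y)\sinh^2x-\sin^2y$ and $|\cosh(x+iy)|\le\cosh x$, we obtain
\begin{equation}
\int_{-\infty}^\infty|s'(x+iy)|\,dx\le\frac{e^{\sin^2y}}{\sqrt{\cos2y}}<2,\qquad |y|\le\tfrac12 .
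\end{equation}
As $s$ is real on the real axis, integration over $y$ gives $\int|\im s(x\pm i/2)|\,dx\le1$. Take $\beta=\pm\tau/2$. Along the line $t+i\beta$, only the anti-Hermitian part of $h$ changes the norm of a solution, so
\begin{equation}
\|U(t+i\beta,-t+i\beta)\|\le e^{g\tau}=e^{2\ell}.
\end{equation}
By analyticity, this propagator equals $U(t+i\beta,t)\,U(t,-t)\,U(-t,-t+i\beta)$. For $t\to\infty$, the outer factors converge to $e^{\beta h_b}$ and $e^{-\beta h_a}$. Hence
\begin{equation}
\|e^{\beta h_b}\,\Omega\,e^{-\beta h_a}\|\le e^{2\ell}.
\end{equation}

For $\beta>0$, it follows that the block of $\Omega$ leading from $K'$ to energies above $K'^{3g}$ has norm at most $e^{2\ell-3g|\beta|}=e^{-\ell}$. For $\beta<0$, we get the same bound for energies below $K'^{3g}$. Adding Eq.~\eqref{trunc} proves Eq.~\eqref{ramplemma}. The statement for $U_r^\dag$ follows by propagating backward along the same lines.

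\subsection{Escape of the holes}

We next show that
\begin{equation}\label{escape}
\|\chi_{K^{-6g}}(h_S)\,A\|\le5e^{-\ell}.
\end{equation}
For this, we continue the resolvent of $h_1$ from the upper half plane to the rectangle
\begin{equation}
\mathcal R=\{z:\ \re z\in K^{-g},\ |\im z|\le\gamma\}.
\end{equation}

The Green function of a chain on its first site is
\begin{equation}
m(z)=\frac2w\bigl(x-i\sqrt{1-x^2}\bigr),\qquad x=\frac{z-\varepsilon_R}{w},
\end{equation}
which is analytic near $\mathcal R$. On $\mathcal R$, we have $|x|\le1$ and $\re\sqrt{1-x^2}\ge\sqrt{\re(1-x^2)}\ge\sqrt{g/w}$. Together with $w\ge6g$ and $\gamma\le g/29$, this gives
\begin{equation}\label{mbounds}
g|m|\le\frac56,\qquad -g^2\im m\ge g\Bigl(\frac gw\Bigr)^{3/2}=\frac{2b^2}{\Delta^2}\gamma .
\end{equation}
Eliminating the chains, we find for $\im z>0$ that
\begin{equation}
G(z)=P_S(z-h_1)^{-1}P_S=[z-h_S-g^2m(z)P_\partial]^{-1}.
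\end{equation}

Let $z\in\mathcal R$, let $u$ be a unit vector, and put $f=(z-h_S-g^2mP_\partial)u$. We claim that $\|f\|\ge\gamma$. This is clear if $\|f\|>g$. Otherwise,
\begin{equation}
\|(h_S-\re z)u\|\le\|f\|+\gamma+g^2|m|\le2g .
\end{equation}
By Eq.~\eqref{cond}, $\re z$ is at least $\Delta+6g$ from the bulk spectrum. Equation~\eqref{hautus} then gives $\|P_\partial u\|\ge\Delta/b$, and therefore
\begin{equation}
\|f\|\ge\im\langle u,f\rangle=\im z-g^2(\im m)\|P_\partial u\|^2\ge-\gamma+2\gamma=\gamma .
\end{equation}
Thus $G$ is analytic near $\mathcal R$ and $\|G\|\le1/\gamma$ on $\mathcal R$, whatever the size and shape of $S$.

Let $\Pi$ project onto $S$ and the first site of every chain, and let $B$ be the isometry that maps these chain sites to their boundary sites. Then
\begin{equation}
\mathcal G(z)=\Pi(z-h_1)^{-1}\Pi=
\begin{pmatrix}0&0\\0&m\end{pmatrix}+
\begin{pmatrix}1\\gmB^\dag\end{pmatrix}G\begin{pmatrix}1&gmB\end{pmatrix}
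\end{equation}
continues to $\mathcal R$ with norm at most $3/\gamma$. By Stone's formula, the spectral measure of $h_1$, compressed by $\Pi$, has on $K^{-g}$ the density
\begin{equation}
\rho(z)=\frac{\mathcal G(\bar z)^\dag-\mathcal G(z)}{2\pi i}.
\end{equation}
This density is analytic on $\mathcal R$, with $\|\rho\|\le1/\gamma$.

Let $F$ be the indicator function of $K^{-2g}$ convolved with the normalized Gaussian proportional to $e^{-4\ell E^2/g^2}$. On the real axis $0\le F\le1$, with $1-F\le e^{-4\ell}$ on $K^{-3g}$ and $F\le e^{-4\ell}$ outside the interior of $K^{-g}$. Moreover, $|F(E+iy)|\le e^{4\ell y^2/g^2}F(E)\le e^{\ell/200}F(E)$ for $|y|\le\gamma$.

In the spectral integral for $\Pi e^{-ih_1t}F(h_1)\Pi$, the energies outside $K^{-g}$ contribute at most $e^{-4\ell}$. We move the integral over $K^{-g}$ to the lower side of $\mathcal R$, which adds two vertical segments of length $\gamma$. For all $t\ge t_h$, this gives
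\begin{equation}\label{decay}
\|\Pi e^{-ih_1t}F(h_1)\Pi\|\le e^{-4\ell}+e^{\ell/200}\Bigl(2e^{-4\ell}+\frac{2w}{\gamma}e^{-\gamma t}\Bigr)\le e^{-3\ell}.
\end{equation}

It remains to include the ramps. Duhamel's formula for the first ramp reads
\begin{equation}
U_\uparrow P_S=e^{-2ih_1t_r}P_S-i\int_{-t_r}^{t_r}e^{-ih_1(t_r-t)}[h(t)-h_1]\,U(t,-t_r)P_S\,dt .
\end{equation}
Here $h(t)-h_1=\Pi[h(t)-h_1]\Pi$ and $\int\|h(t)-h_1\|dt=gt_r$. So $U_\uparrow P_S$ is a superposition of terms $e^{-ih_1t'}\Pi O$ with $t'\ge0$, where the norms of the operators $O$ add up to at most $1+gt_r$. Likewise, $P_SU_\downarrow$ is a superposition of terms $O\,\Pi e^{-ih_1t'}$. Since $1+gt_r\le e^\ell$ for $\ell\ge3$, Eq.~\eqref{decay} yields
\begin{equation}
\|P_SU_\downarrow F(h_1)e^{-ih_1t_h}U_\uparrow P_S\|\le e^{-\ell}.
\end{equation}
The adjoint version of Eq.~\eqref{ramplemma} gives $\|\chi_{K^{-6g}}(h_0)U_\downarrow[1-F(h_1)]\|\le3e^{-\ell}+e^{-4\ell}$. Adding the two bounds proves Eq.~\eqref{escape}.

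\subsection{A single round}\label{sec:round}

We now return to chains of length $M$. Here and below, we use
\begin{equation}\label{tail}
\sum_{n\ge d}\frac{x^n}{n!}\le a^{-d}e^{ax},\qquad x\ge0,\ a\ge1 .
\end{equation}
Expand $A$ in a Dyson series in the chain hopping and in $J_B$, which together have norm at most $w+g$. The series for finite and infinite chains agree up to order $2M$. The two matrices $A$ thus differ by at most $2\exp[e(w+g)T_1-2M]\le e^{-2\ell}$, where we used $M\ge2wT_1$ and $wT_1\ge48\ell$.

Writing $\chi_{K'}$ for $\chi_{K'}(h_S)$, we obtain for the finite chains
\begin{align}
\|(1-\chi_{K'^{6g}})A\chi_{K'}\|,\ \|\chi_{K'}A(1-\chi_{K'^{6g}})\|&\le7e^{-\ell},\label{drift}\\
\|(1-\chi_{K^{6g}})X\|&\le7e^{-\ell},\label{inject}\\
\|\chi_{K^{-6g}}A\|&\le7e^{-\ell}.\label{fill}
\end{align}
Equation~\eqref{drift} holds for every closed interval $K'$ and follows by applying Eq.~\eqref{ramplemma} to both ramps. Since $P_R\le\chi_K(h_0)$, the same argument gives Eq.~\eqref{inject} with $6e^{-\ell}$ for infinite chains, and $XX^\dag=1-AA^\dag$ transfers it to finite chains. Equation~\eqref{fill} follows from Eq.~\eqref{escape}.

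For $g=\eta/12$ and $K=I^{-\eta/2}$, the conditions \eqref{cond} hold and $K^{-6g}=I^{-\eta}$. A single round then gives
\begin{equation}\label{single}
\overline D\le49|S|e^{-2\ell}.
\end{equation}
For fixed $W/\eta$ and $b/\Delta$, its duration is $O(\eta^{-1}\ell\ln\ell)$.

\subsection{Several rounds}\label{sec:rounds}

If $\eta\ll W$, a single round is slowed down by the factor $(g/w)^{3/2}$ in $\gamma$. We avoid this by filling the middle of the window first and then working toward its ends. Put
\begin{equation}\label{ell}
r=2\Bigl\lceil\log_2\frac{W}{2\eta}\Bigr\rceil,\qquad \ell=3+\ln\frac{|S|r^2}{\delta},\qquad 0<\delta<1 .
\end{equation}
For $j=0,\ldots,r/2-1$ and for each half of $I$, consider the energies in that half whose distance to the nearest end of $I$ lies between $2^j\eta$ and $2^{j+1}\eta$. These $r$ intervals cover $I^{-\eta}$. To each such interval $Z$, we assign a round with
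\begin{equation}
g=2^j\eta/48,\qquad K=Z^{24g}.
\end{equation}
Then $24g\le w\le48g$ and $K^{24g}\subset I$, so Eq.~\eqref{cond} holds. We perform the rounds in order of decreasing $j$ and label them $k=1,\ldots,r$. Each value of $g$ occurs twice, and hence
\begin{equation}\label{budget}
\sum_{k'>k}6g_{k'}\le18g_k .
\end{equation}

By Eq.~\eqref{update}, the final correlation matrix is $C=\sum_kY_kY_k^\dag$ with $Y_k=A_r\cdots A_{k+1}X_k$. We apply Eq.~\eqref{inject} to round $k$ and Eq.~\eqref{drift} to each later round. By Eq.~\eqref{budget}, the energy interval grows at most to $K_k^{24g_k}\subset I$. All factors are contractions, so the errors add, and
\begin{equation}
\|P_{\rm out}Y_k\|\le7re^{-\ell}.
\end{equation}

Similarly, $1-C=\mathcal A\mathcal A^\dag$ with $\mathcal A=A_r\cdots A_1$. Going backward through the rounds after round $k$, the interval $Z_k$ grows at most to $Z_k^{18g_k}=K_k^{-6g_k}$. Equation~\eqref{fill} for round $k$ then gives
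\begin{equation}
\|\chi_{Z_k}\mathcal A\|\le7re^{-\ell}.
\end{equation}
Each eigenstate therefore contributes at most $49r^3e^{-2\ell}$ defects, and
\begin{equation}\label{main}
\overline D\le49|S|r^3e^{-2\ell}\le\delta^2 .
\end{equation}

Since $w\le48g$, every round lasts $O(g^{-1}\ell\ln\ell)$. The durations form a geometric series. The total time and the chain length are thus
\begin{equation}\label{time}
T=O\Bigl(\frac{\ell\ln\ell}{\eta}\Bigr),\qquad M=O(\ell\ln\ell),
\end{equation}
with constants that depend only on $b/\Delta$.

\section{Bounds on the preparation time}\label{sec:lower}

Both lower bounds rest on the finite speed of propagation on a lattice \cite{LR,BHV}. The first uses propagation into the bulk, and the second uses propagation along the edge.

\subsection{Arbitrary reservoirs and measurements}\label{sec:general}

Let $S$ be an initially empty rectangle. We allow any operations on $\partial$ and on a reservoir, including interactions, arbitrarily strong couplings, measurements, and feedback. The reservoir may start in any state. We only require that the terms of the Hamiltonian involving $S\setminus\partial$ are those of $h_S$. We call this a boundary protocol. The injection schemes of Refs.~\cite{Wang,LN} are of this type.

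Let $N_{\rm in}=\Tr P_{\rm in}$, and let $p_{\rm full}$ be the probability, averaged over all outcomes, that all $N_{\rm in}$ target states are occupied at time $T$. The bulk gap contains at most $|\partial|$ levels of $h_S$. Otherwise, some superposition of them would vanish on $\partial$ and violate Eq.~\eqref{hautus} with $E$ at the center of the gap. In particular, $N_{\rm in}\le|\partial|$. Define
\begin{equation}
\Lambda=3+\max_{i\in S,\,E\in I}\frac{|E-V_i|}{J},\qquad d=\Bigl\lceil4e\Lambda^2JT+\ln\frac{80|\partial|}{N_{\rm in}}\Bigr\rceil .
\end{equation}
We show that if $N_{\rm in}\ge72d^2$ and both sides of $S$ have at least $6d$ sites, then
\begin{equation}\label{nogo}
p_{\rm full}\le\exp\Bigl(-\frac{N_{\rm in}}{40\Lambda^{2d}}\Bigr).
\end{equation}
The idea is that the edge states have exponential tails, which the particles cannot reach in time. We assign depth $1$ to $\partial$, depth $2$ to the next layer, and so on. Let $Q$ project onto the sites deeper than $d$, and let $\hat N_Q$ count the particles there.

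We first bound the tails from below. Let $\phi$ be a target eigenstate. For $1\le y\le d+2$, let $\nu_y$ be the norm of $\phi$ on row $y$ with $2d+2-y$ sites removed from each end. The eigenvalue equation on row $y+1$ gives $\nu_y\le(\Lambda-1)\nu_{y+1}+\nu_{y+2}$ for $y\le d$. Since $\nu_{d+1},\nu_{d+2}\le\|Q\phi\|$, we get $\nu_y\le\Lambda^{d+1-y}\|Q\phi\|$.

The same holds at the other three sides. As $\Lambda\ge3$, the weight of $\phi$ outside the four corner squares of side $2d+1$ is at most $5\Lambda^{2d}\|Q\phi\|^2$. These squares have at most $36d^2$ sites, which bounds the total weight of any orthonormal set in them. Summing over the target states gives
\begin{equation}\label{tails}
\Tr(P_{\rm in}Q)\ge\frac{N_{\rm in}-36d^2}{5\Lambda^{2d}}\ge\frac{N_{\rm in}}{10\Lambda^{2d}}.
\end{equation}

We next relate $p_{\rm full}$ to $\hat N_Q$. The operator $2^{-\hat N_Q}$ acts on each particle as the matrix $1-Q/2$. Write this matrix in blocks with respect to $P_{\rm in}$ and factorize it as $\Theta^\dag(G_1\oplus G_2)\Theta$. Here $G_1=P_{\rm in}(1-Q/2)P_{\rm in}$, the Schur complement obeys $0\le G_2\le1$, and the unit triangular matrix $\Theta$ only adds target orbitals to the other orbitals. By the Pauli principle, $\Theta$ has no effect on states in which all target orbitals are occupied. If $\hat P$ projects onto those states, then
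\begin{equation}
\|\hat P\,2^{-\hat N_Q}\hat P\|\le\det G_1\le e^{-\Tr(P_{\rm in}Q)/2}.
\end{equation}
The left-hand side equals $\|2^{-\hat N_Q/2}\hat P\,2^{-\hat N_Q/2}\|$, so
\begin{equation}\label{moment}
p_{\rm full}\le e^{-\Tr(P_{\rm in}Q)/2}\,\langle2^{\hat N_Q}\rangle_T .
\end{equation}

Finally, we bound the last factor with a time-dependent observable, in the spirit of the particle propagation estimates of Ref.~\cite{FLS}. Let $h^\circ$ be the restriction of $h_S$ to $S\setminus\partial$, and let $h_\times$ be the hopping between $\partial$ and $S\setminus\partial$. Define the projector $Q_t=e^{ih^\circ(T-t)}Qe^{-ih^\circ(T-t)}$ and the observable $\hat O_t=2^{\hat N_{Q_t}}$. All allowed operations on $\partial$ and the reservoir commute with $\hat O_t$. The evolution under $h^\circ$ cancels its explicit time dependence. Using $Q_th_\times Q_t=0$, we are left with
\begin{equation}
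\frac{d}{dt}\langle\hat O_t\rangle=\langle\hat O_t^{1/2}\,\hat\kappa_t\,\hat O_t^{1/2}\rangle,\qquad
\kappa_t=i\bigl(2^{-Q_t/2}h_\times2^{Q_t/2}-2^{Q_t/2}h_\times2^{-Q_t/2}\bigr)=\frac{i}{\sqrt2}[h_\times,Q_t],
\end{equation}
where $\hat\kappa_t$ is the one-body operator with matrix $\kappa_t$.

For fermions, $\|\hat\kappa_t\|$ is at most the trace norm of $\kappa_t$. The rank of $h_\times Q_t$ is at most $|\partial|$, so $\|\hat\kappa_t\|\le\sqrt2|\partial|\,\|h_\times Q_t\|$. At least $d-1$ hops separate the range of $Q$ from depth $2$. A Dyson expansion in the hopping thus gives $\|h_\times Q_t\|\le4J\sum_{n\ge d-1}[4J(T-t)]^n/n!$. We integrate from $\langle\hat O_0\rangle=1$ and use Eq.~\eqref{tail} with $a=e\Lambda^2$ to get
\begin{equation}
\ln\langle2^{\hat N_Q}\rangle_T\le\sqrt2|\partial|\sum_{n\ge d}\frac{(4JT)^n}{n!}\le\frac{N_{\rm in}}{40\Lambda^{2d}}.
\end{equation}
Together with Eqs.~\eqref{tails} and \eqref{moment}, this proves Eq.~\eqref{nogo}.

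\subsection{Local reservoirs}\label{sec:local}

To obtain the dependence on $\eta$, we take the clean Harper-Hofstadter model with flux $\pi/2$, as in Refs.~\cite{Wang,LN}, and put $J=1$. The system is a cylinder with $L$ columns around it and rows $y=1,\ldots,4n-1$. The window $I$ is fixed inside the lower gap, $-\sqrt{4+2\sqrt2}<E<-\sqrt{4-2\sqrt2}$.

We call a protocol local if it is noninteracting, conserves the particle number, and has the following properties.
\begin{enumerate}
\item[(i)] Every reservoir mode belongs to a column, and the initial Slater determinant has no correlations between different columns.
\item[(ii)] Only equal or adjacent columns are coupled, and the part of the single-particle Hamiltonian connecting different columns has norm at most $v$.
\item[(iii)] Reservoir modes may be measured once they are no longer used, and there is no feedback.
\end{enumerate}
The scheme of Sec.~\ref{sec:scheme} is local if each refilled chain is counted as a new one. We show that there are $c,c',\eta_0>0$, depending only on $I$ and $v$, such that every local protocol obeys
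\begin{equation}\label{local}
\overline D\ge cL\Bigl(\eta+\frac1T\Bigr)e^{-c'\eta T}\qquad\text{for }\eta\le\eta_0,\ 1\le T\le cL .
\end{equation}
The idea is that the occupation of the edge branch is an analytic function of momentum that cannot rise too steeply.

We first construct the branch, following Ref.~\cite{Hatsugai}. At momentum $k$, the Hamiltonian is
\begin{equation}
[h_S(k)u]_y=-u_{y+1}-u_{y-1}-2\cos(k+\pi y/2)\,u_y .
\end{equation}
Let $E(k)$ be the lowest eigenvalue of the block $y=1,2,3$. It is simple and satisfies $E<-2|\sin k|$. An exact eigenvector of $h_S(k)$ is
\begin{equation}
(u_1,u_2,u_3,u_4)=\Bigl(\frac1{2\sin k-E},\,1,\,\frac1{-2\sin k-E},\,0\Bigr),\qquad u_{y+4}=\lambda u_y,\quad \lambda=-\frac{u_3}{u_1},
\end{equation}
and $|\lambda|<1$ for $-\pi<k<0$. On this interval, $E$ runs from $-1-\sqrt3$ to $1-\sqrt3$ and hence crosses the gap.

The slope of the branch is positive. With $p=2\cos k$, the energy is the lowest root of $\Phi(E,p)=(E^2-4+p^2)(E-p)-2E$, so $\partial_E\Phi>0$ there. For $p\ge0$, we have $\partial_p\Phi=2p(E-p)-2E/(E-p)<0$ at the root. For $p<0$, we have $\Phi(-\sqrt6,p)=-p(p^2+\sqrt6p+2)>0$, so $E<-\sqrt6$ and $\partial_p\Phi=4-E^2+2pE-3p^2\le4-2E^2/3<0$. Thus $E'(k)>0$.

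Define $k_0$ by $E(k_0)=E_-$. The normalized eigenvector is
\begin{equation}
\phi_k=u\,\Bigl[(u_1^2+u_2^2+u_3^2)\frac{1-\lambda^{2n}}{1-\lambda^2}\Bigr]^{-1/2}.
\end{equation}
It is analytic and bounded, uniformly in $n$, in a small complex disk around $k_0$.

Now let $C_{xx'}$ be the block of the final correlation matrix between columns $x$ and $x'$, with $x-x'$ taken in $(-L/2,L/2]$. Every column is at least $|x-x'|/2$ away from $x$ or from $x'$. Properties (i) and (ii) and Eq.~\eqref{tail} therefore give
\begin{equation}
\|C_{xx'}\|\le2e^{(\xi-|x-x'|)/2},\qquad\xi=\lceil2evT\rceil .
\end{equation}
Put
\begin{equation}
\tilde C(k)=\frac1L\sum_{x,x'}e^{-ik(x-x')}C_{xx'},\qquad f(k)=\phi_k^{\mathsf T}\tilde C(k)\phi_k .
\end{equation}
On the grid $k\in2\pi\mathbb Z/L$, we have $0\le\tilde C(k)\le1$, and $f(k)$ is the occupation of the edge state.

The terms of $\tilde C$ with $|x-x'|>\xi$ sum to $O(e^{\xi|\im k|})$ for $|\im k|\le1/4$. The remaining terms form a trigonometric polynomial of degree $\xi$ that is $O(1)$ on the grid. Bernstein's inequalities bound the derivative of such a polynomial by $\xi$ times its maximum on the real axis, and its values at complex $k$ by $e^{\xi|\im k|}$ times that maximum. For $\xi\le L/(2\pi)$, the first inequality shows that this maximum is at most twice the maximum on the grid. Hence, in a fixed disk around $k_0$,
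\begin{equation}\label{growth}
|f(k)|\le c_1e^{\xi|\im k|}
\end{equation}
with a constant $c_1\ge1$.

Increasing $\eta$ at fixed $I$ can only decrease $\overline D$. We may thus replace $\eta$ by $\max(\eta,\eta_0/T)$, and it suffices to prove $\overline D\ge c\eta Le^{-c'\eta T}$ for $\eta T\ge\eta_0$. Put $q=2\eta/E'(k_0)$. For small $\eta_0$, the states with $k\in[k_0-q,k_0)$ lie outside $I$, those with $k\in[k_0+q,k_0+2q]$ lie in $I^{-\eta}$, and Eq.~\eqref{growth} holds for $|k-k_0|\le7q$.

Let $\mu$ be the smallest integer with $2^\mu\ge3c_1e^{7q\xi}$, so that $\mu=O(\eta T)$. Each of the two intervals contains at least $N_g=\lfloor qL/2\pi\rfloor$ grid points. For $T\le cL$ with $c$ small, $N_g\ge\mu$ and $N_g\ge qL/(4\pi)$. The first interval then contains $a=\lfloor N_g/\mu\rfloor$ disjoint arithmetic progressions of $\mu$ grid points, with spacing $2\pi a/L\ge q/(4\mu)$. We assign to each progression $k_1,\ldots,k_\mu$ its own grid point $k_*$ in the second interval.

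We extrapolate $f$ from the progression to $k_*$ by Lagrange's formula. Since $|k_*-k_j|\le3q$, the $i$th weight has modulus at most
\begin{equation}
\frac{(12\mu)^{\mu-1}}{(i-1)!\,(\mu-i)!}\le(24e)^\mu .
\end{equation}
The remainder is
\begin{equation}
\frac1{2\pi i}\oint_{|k-k_0|=7q}\frac{f(k)}{k-k_*}\prod_{j=1}^\mu\frac{k_*-k_j}{k-k_j}\,dk ,
\end{equation}
which has modulus at most $\frac75c_1e^{7q\xi}2^{-\mu}\le\frac12$. Consequently, $f(k_*)\le\frac12+(24e)^\mu\sum_if(k_i)$, and
\begin{equation}
1-f(k_*)+\sum_{i=1}^\mu f(k_i)\ge\tfrac12(24e)^{-\mu}.
\end{equation}
The left-hand side counts defects. Summing over the progressions gives $\overline D\ge N_g(24e)^{-\mu}/(4\mu)$, which proves Eq.~\eqref{local}.

The outcome-averaged state of a local protocol is Gaussian. By Wick's theorem, the probability that all target states are full is the determinant of $C$ restricted to them, which is at most $e^{-\Tr[P_{\rm in}(1-C)]}$. In the same way, the probability that all states outside $I$ are empty is at most $e^{-\Tr[P_{\rm out}C]}$. Hence
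\begin{equation}\label{zero}
\mathrm{Prob}(\hat D=0)\le e^{-\overline D/2}.
\end{equation}

\subsection{A reservoir that is one site wide}\label{sec:ring}

Property (i) cannot be dropped. To see this, let the reservoir be the single row $y=0$ of the same cylinder, with hopping $J$ along the row. This is the periodic version of the reservoir in Ref.~\cite{LN}. Choose $k_0\in(-\pi,0)$ with $E(k_0)$ in the gap, and fill the plane waves of the row in a short interval $\mathcal K$ around $k_0$. This state is a Fermi sea displaced in momentum. Each momentum can now be transferred separately by adiabatic passage, much like the orbital pairs of Ref.~\cite{Reset}.

All eigenvalues of $h_S(k)$, except the three of the block $y=1,2,3$, lie in the bulk bands \cite{Hatsugai}. So $E(k_0)$ is isolated, uniformly in $n$. Let $\omega=\varepsilon_R-2\cos k_0-E(k_0)$, and move $(\omega,J_B)$ along the path
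\begin{equation}
(-g_0,0)\to(-g_0,g_0)\to(g_0,g_0)\to(g_0,0).
\end{equation}
In the space spanned by the reservoir mode and $\phi_{k_0}$, the two levels are split by at least $g_0|\phi_{k_0}(1)|$ along the path. The amplitude $|\phi_{k_0}(1)|$ is bounded below uniformly in $n$, and the other states shift the two levels by $O(g_0^2)$. For a small, fixed $g_0$, the lower of the two levels is therefore separated from all others by a constant. It is the reservoir mode at the start and the edge state at the end.

The Hamiltonian changes by at most $2|k-k_0|$ with $k$. The same conclusion thus holds, with some separation $\sigma>0$, throughout an interval $\mathcal K$ that is independent of $L$ and $n$. We cut the path into a fixed number of straight pieces on which the Hamiltonian changes by at most $\sigma/4$, and traverse each with the ramp \eqref{ramp} for $g=\sigma/4$. Equation~\eqref{ramplemma}, with $K'$ equal to the tracked eigenvalue, shows that each particle is transferred with an error probability $O(e^{-2\ell})$.

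For $\ell=\ln(L/\delta)+O(1)$, the total time is $O(\ell\ln\ell)$. With probability at least $1-\delta$, the reservoir is then found empty and exactly the edge states with $k\in\mathcal K$ are occupied. Their number is proportional to $L$.

\section{Results and discussion}\label{sec:results}

We now collect the results, restoring $J$. The letters $c$ and $c'$ denote positive constants that do not depend on $L$, $T$, or $\delta$.

\emph{Complete filling without postselection.} For any finite $S$, any window $I$ at distance $\Delta$ from the bulk spectrum, and any $\eta<W/2$, the scheme of Sec.~\ref{sec:rounds} achieves
\begin{equation}\label{result}
\overline D\le\delta^2\quad\text{in time}\quad T=O\Bigl(\frac{\ell\ln\ell}{\eta}\Bigr),\qquad \ell=3+\ln\frac{|S|r^2}{\delta}.
\end{equation}
It uses $r=2\lceil\log_2(W/2\eta)\rceil$ measurements of the reservoir. If $\eta$ is a fixed fraction of $W$, one measurement suffices, by Eq.~\eqref{single}. By Markov's inequality, the pure state left by the measurements has at most $\delta$ expected defects with probability at least $1-\delta$.

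The trade-off between the number and the fraction of well-placed particles found in Ref.~\cite{LN} is thus absent. The settings depend only on $I$, $\eta$, $\Delta/b$, $\delta$, and $|S|$, so neither the eigenstates nor the disorder need be known. Topology serves to guarantee that there are chiral states to fill.

If $I\setminus I^{-\eta}$ contains no level, the only state with $\hat D=0$ is the Slater determinant of the target states. The scheme then prepares this many-body eigenstate with average fidelity at least $1-\delta^2$. As the gap contains at most $|\partial|$ levels, such a window can always be found with $\eta$ of order $J/|\partial|$, by moving its ends within small, fixed intervals.

\emph{Limits of postselection and feedback.} Consider an $L\times L$ square and a fixed target window with $N_{\rm in}$ proportional to $L$, as is the case when a chiral branch crosses it. For large $L$ and $JT\le c\sqrt L$, Eq.~\eqref{nogo} gives
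\begin{equation}
p_{\rm full}\le\exp\bigl(-cLe^{-c'JT}\bigr)
\end{equation}
for every boundary protocol. Suppose that a set of outcomes heralds a full window with a confidence of at least $1/2$. The probability of that set is at most $2p_{\rm full}$. For a fixed coupling time, such as $T=\pi/(2J)$ in Ref.~\cite{LN}, it is exponentially small in $L$.

Furthermore, $\overline D\le\delta^2\le1/4$ implies $p_{\rm full}\ge1-\delta^2$, and hence
\begin{equation}
JT\ge c\min\bigl\{\ln(L/\delta),\sqrt L\bigr\}.
\end{equation}
At fixed $\eta$ and for $\delta\ge e^{-\sqrt L}$, the time in Eq.~\eqref{result} is therefore optimal among all boundary protocols up to the factor $\ln\ell$.

\emph{Cost of energy resolution.} For local protocols on the clean cylinder, Eq.~\eqref{local} shows that $\overline D\le\delta^2$ requires
\begin{equation}
T\ge c\min\Bigl\{\frac1\eta\ln\frac{c\eta L}{J\delta^2},\ \frac LJ\Bigr\}
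\end{equation}
whenever $JT\ge1$ and $\eta\le\eta_0$. For large $L$, $|S|\le L^2$, $\delta\le1/L$, and $\eta\ge J\ell/L$, this becomes $T\ge c\ell/\eta$. The joint dependence of Eq.~\eqref{result} on resolution and accuracy is then also optimal up to $\ln\ell$.

For $\eta\le1/T$, Eqs.~\eqref{local} and \eqref{zero} bound the probability of a defect-free state by $e^{-cL/(JT)}$. Resolving individual levels with a local protocol thus takes a time of order $L/J$ at any fixed heralding probability. Section~\ref{sec:ring} shows that a reservoir which already has sharp Fermi points can avoid this cost on a clean edge.

\emph{Limitations.} Compared with Ref.~\cite{LN}, the general scheme needs smooth ramps and a reservoir of decoupled chains with adjustable hopping and length $O(\ell\ln\ell)$. Its initial state, one particle per site, is simpler. A finite time for measuring and refilling adds $r$ times that time to $T$. The constants in our bounds are large and have not been optimized. The results establish the scaling, and they do not identify the best parameters for a small lattice such as $13\times12$.

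\section{Conclusion}\label{sec:conclusion}

A narrow-band reservoir, coupled smoothly to the boundary and then measured, fills a chosen window of edge states completely and leaves the bulk and the other gaps empty. The final state is pure, no outcome is discarded, and at fixed resolution the time grows only as $\ln L\,\ln\ln L$. The mechanism is that the bulk gap forces every approximate eigenstate in the window to have weight on the boundary, so that holes escape at a rate independent of the size and shape of the system.

A time of order $\ln L$ is needed for every boundary protocol, and at much shorter times postselection succeeds with vanishing probability. We do not know whether the remaining doubly logarithmic factor can be removed. It comes entirely from the tails of the ramps.

\end{document}
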